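\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Weak solutions of the critical Burgers' equation]{Regularity and uniqueness of weak solutions for the critical $N$-dimensional Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weak solution of the critical Burgers' equation on $\R^N$ which is bounded, or which lies in the energy class, is smooth and is determined by its initial datum. No entropy condition is assumed. The same holds whenever $e^{c\theta^2}-1$ is integrable for some $c>N/8$, and uniqueness fails for $c=N/8$.
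\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the weak solutions of the critical Burgers' equation
\begin{equation}\label{Burgers}
\partial_t\theta+\sum_{j=1}^N\theta\,\partial_j\theta=-\Lambda\theta,\qquad \Lambda=(-\triangle)^{\frac12},
\end{equation}
where $\theta:(0,T)\times\R^N\to\R$. Among the dissipations $(-\triangle)^\alpha$, the exponent $\alpha=\frac12$ is the one for which transport and diffusion have the same order. The scaling $\theta(\lambda t,\lambda x)$ preserves both \eqref{Burgers} and the $L^\infty$ norm.

Global smooth solutions in one dimension were obtained by Kiselev, Nazarov and Shterenberg \cite{KNS}, by Dong, Du and Li \cite{DDL}, and by Miao and Wu \cite{MW}. Chan and Czubak \cite{CC}, adapting the method of Caffarelli and Vasseur \cite{CV}, proved that for every $N$ and every $\theta_0\in L^2(\R^N)$ \emph{there exists} a solution in the energy class
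\begin{equation}\label{energyclass}
L^\infty(0,\infty;L^2(\R^N))\cap L^2(0,\infty;\dot H^{\frac12}(\R^N))
\end{equation}
which is smooth for $t>0$. For bounded data, Alibaud \cite{Al} proved that there is a unique entropy solution. It is smooth by the estimates of Silvestre \cite{S1,S2}; see Albritton and Beekie \cite{AB}.

These results do not tell us whether \emph{every} weak solution is smooth, or whether weak solutions are unique. For bounded solutions in one dimension, uniqueness holds when $\alpha>\frac12$ by Droniou, Gallou\"et and Vovelle \cite{DGV}, and it fails when $\alpha<\frac12$ by Alibaud and Andreianov \cite{AA}. At $\alpha=\frac12$ the uniqueness theorems known to us require the entropy inequalities or additional regularity \cite{Al,KNS,MW,Iw}. For instance, \cite{KNS} assumes periodic data in $H^s$, $s>\frac12$, and solutions in $C_tL^2\cap L_t^{3/(2\delta)}H^\delta$, $\frac12<\delta\le1$, and it leaves uniqueness for rough data open.

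Let $T<\infty$ and $\theta_0\in L^2+L^\infty$. By a \emph{weak solution} we mean a measurable $\theta$ such that $t\mapsto\|\theta(t)\|_{L^2+L^\infty}$ is square integrable and
\[
\int_0^T\!\!\int_{\R^N}\Big(\theta\,\partial_t\varphi+\frac{\theta^2}{2}\sum_j\partial_j\varphi-\theta\,\Lambda\varphi\Big)dxdt+\int_{\R^N}\theta_0\,\varphi(0,x)\,dx=0
\]
for all $\varphi\in C_c^\infty([0,T)\times\R^N)$. Our main result is the following.

\begin{thm}\label{main}
Let $N\ge1$, and let $\theta$ be a weak solution of \eqref{Burgers} which satisfies one of the conditions
\begin{itemize}
\item[(H1)] $\theta\in L^2(0,T;H^{\frac12}(\R^N))$;
\item[(H2)] $\theta=\phi+\psi$, where $\psi\in L^2(0,T;L^\infty(\R^N))$ and
\[
\int_0^T\!\!\int_{\R^N}\big(e^{c\phi^2}-1\big)dxdt<\infty\quad\text{for some }c>\frac N8 .
\]
\end{itemize}
Then $\theta$ is smooth on $(0,T)\times\R^N$, and no other weak solution satisfying {\rm(H1)} or {\rm(H2)} has the same initial datum.
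\end{thm}

\begin{cor}\label{cor}
For $\theta_0\in L^2$ there is exactly one weak solution in the class \eqref{energyclass}, and it is smooth. A weak solution in $L^\infty(0,T;L^2)$ with datum $\theta_0$ coincides with it if and only if it satisfies {\rm(H2)} on $(\tau,T)$ for every $\tau>0$. For $\theta_0\in L^\infty$ there is exactly one bounded weak solution, namely the smooth entropy solution.
\end{cor}

The constant $N/8$ and the time exponent in (H2) are optimal. So is the Sobolev exponent in (H1), at least for $N=1$.

\begin{thm}\label{sharp}
Let $T=1$.
\begin{itemize}
\item[(a)] For every $N\ge1$ there is a weak solution $\theta\not\equiv0$ with $\theta_0=0$ and
\[
\operatorname*{ess\,sup}_{0<t<1}\int_{\R^N}\big(e^{\frac N8\theta^2}-1\big)dx<\infty .
\]
In particular $\theta\in L^\infty(0,1;L^p)$ for all $2\le p<\infty$.
\item[(b)] For every $N\ge1$ there is a weak solution $\theta\not\equiv0$ with $\theta_0=0$ which belongs to $L^2((0,1)\times\R^N)$ and to $L^p(0,1;L^\infty)$ for all $p<2$.
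\item[(c)] For $N=1$ the unbounded function $\frac2\pi\operatorname{arsinh}\frac1x$ is a stationary weak solution. It belongs to $H^s(\R)$ for all $s<\frac12$.
\end{itemize}
\end{thm}

Let us explain the main issue. The De Giorgi method of \cite{CV,CC} starts from a local energy inequality, which an arbitrary weak solution is not known to satisfy. We argue by duality instead. A rotation taking $(1,\dots,1)$ to $\sqrt N e_1$ and the substitution $u=\sqrt N\theta$ turn \eqref{Burgers} into
\begin{equation}\label{B}
\partial_tu+\partial_1\frac{u^2}{2}+\Lambda u=0 ,
\end{equation}
and the threshold $N/8$ into $1/8$. \emph{From now on we use this normalization.} We integrate the difference of two solutions in $x_1$, mollify it, and test against a solution $\rho\ge0$ of the adjoint equation. The mollification error tends to zero, but not uniformly, so we must prevent $\rho$ from concentrating. The drift $b$ of the adjoint equation is large, rough and not divergence free, and it has the same order as $\Lambda$. The key observation is that nevertheless, up to lower order terms,
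\begin{equation}\label{informal}
\iint\rho\log\rho\le\frac12\iint\rho\,b^2 .
\end{equation}
When $u$ is compared with a bounded solution, $b$ is essentially $u/2$, and the right side is $\iint\rho\,u^2/8$. This is the origin of the threshold.

Several of the tools are classical. Duality for conservation laws goes back to Oleinik \cite{Ol}, and the mollification error is the commutator of Constantin, E and Titi \cite{CET}. Inequality \eqref{informal} plays the role that the maximum principle of Bony \cite{Bo} and the Green's function estimates of Fabes and Stroock \cite{FS} play for second order equations. Its proof combines a Jacobian identity for harmonic extensions, of the kind used by Lenzmann and Schikorra \cite{LS}, with a Bellman function in the spirit of \cite{NTV}. Parts (a) and (b) of Theorem \ref{sharp} use convex integration \cite{MS,DS}, and (b) borrows the concentration in time of Cheskidov and Luo \cite{CL}. Our argument depends on the flux in \eqref{Burgers} having a fixed direction, and we make no claim about general fluxes $\operatorname{div}f(\theta)$.

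Section \ref{existence} provides smooth solutions for comparison. In Section \ref{extension} we prove the precise form of \eqref{informal}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proof}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Existence of smooth solutions}\label{existence}
We write $x=(x_1,x')$ and denote by $P_t$ the Poisson kernel, that is, the kernel of $e^{-t\Lambda}$. Let $\eta_\ep\ge0$ be a standard mollifier in $x$, supported in $\{|x|\le\ep\}$ with $\ep\le1$. We set $f_\ep=\eta_\ep*f$ and
\begin{equation}\label{R}
R_\ep[f]=\frac{(f^2)_\ep-(f_\ep)^2}{2}=\frac14\iint\eta_\ep(x-y)\eta_\ep(x-\tilde y)|f(y)-f(\tilde y)|^2dyd\tilde y .
\end{equation}

We use the following known facts. For $u_0\in L^\infty$ the entropy solution $S_tu_0$ of \eqref{B} is a weak solution. The maps $S_t$ form an order preserving semigroup which fixes constants and satisfies $\|S_tu_0-S_t\tilde u_0\|_1\le\|u_0-\tilde u_0\|_1$; see \cite{Al}. Each derivative of $S_tu_0$ is bounded on $\{t\ge\tau\}$, $\tau>0$, by a constant depending only on its order, $N$, $\tau$ and $\|u_0\|_\infty$. Up to second order in $x$ this is \cite[Proposition 2.4]{AB}. As noted there, one continues to higher order by differentiating the equation and applying \cite[Theorem 1.1]{S2}.

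\begin{prop}\label{smooth}
For $u_0\in L^2+L^\infty$ there is a global weak solution $U$ of \eqref{B} which, together with all its derivatives, is bounded on $\{t\ge\tau\}$ for each $\tau>0$. For every $\ell\ge0$ it satisfies
\begin{align}
\|(|U(t)|-\ell)_+\|_2&\le\|(|u_0|-\ell)_+\|_2,\label{tails}\\
\|U(t)\|_\infty&\le\ell+C_Nt^{-N}\|(|u_0|-\ell)_+\|_1 .\label{smoothing}
\end{align}
\end{prop}

\begin{proof}
First let $u_0$ be bounded and $U=S_tu_0$. Comparison with $S_t\max(u_0,k)$ and the $L^1$ contraction give $\int(U(t)-k)_+\le\int(u_0-k)_+$. The same holds for $-U$. Integrating over $k>\ell$ we get \eqref{tails}.

For \eqref{smoothing} we use a pointwise lower bound for $\Lambda$, as in \cite{CoV}. Suppose $E=\int(u_0-\ell)_+<\infty$ and let $M(t)=\sup_x(U-\ell)_+$, a locally Lipschitz function of $t>0$. If $M(t)>0$, the supremum is attained at some $x_t$, because $(U(t)-\ell)_+$ is Lipschitz and integrable. For almost every such $t$ and every $r>0$,
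\[
-M'=\Lambda U(x_t)\ge c_N\int_{|y-x_t|>r}\frac{M-(U(y)-\ell)_+}{|y-x_t|^{N+1}}\,dy\ge\frac{c_N'M}{r}-\frac{c_NE}{r^{N+1}} .
\]
Taking $r=C(E/M)^{1/N}$ with $C$ large gives $M'\le-c_N''E^{-1/N}M^{1+1/N}$, so $M\le C_NEt^{-N}$. The lower bound for $U$ is proved in the same way.

For general $u_0$, the function $(|u_0|-\ell)_+$ tends to zero in $L^1\cap L^2$ as $\ell\to\infty$. Let $U^n$ be the solution whose datum is $u_0$ truncated at $\pm n$. Then $U^n-U^m\to0$ in $L^\infty_tL^1_x$ as $n,m\to\infty$, and hence in $L^\infty_tL^2_x$ by \eqref{tails}. The limit is a weak solution satisfying \eqref{tails} and \eqref{smoothing}. By \eqref{smoothing} the $U^n(\tau/2)$ are uniformly bounded, so the bounds on the derivatives for $t\ge\tau$ also pass to the limit.
\end{proof}

\begin{lem}\label{energy}
Let $u\in L^\infty(0,T;L^2)$ be a weak solution such that $\nabla u$ is bounded on $(\tau,T)\times\R^N$ for each $\tau>0$. Then $\int_0^T\|u\|_{\dot H^{1/2}}^2dt\le\frac12\|u\|^2_{L^\infty L^2}$. In particular, $U$ lies in the class \eqref{energyclass} if $u_0\in L^2$.
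\end{lem}

\begin{proof}
We have $\partial_tu_\ep+u_\ep\partial_1u_\ep+\Lambda u_\ep=-\partial_1R_\ep[u]$. Therefore
\[
\frac12\frac{d}{dt}\|u_\ep\|_2^2+\|u_\ep\|^2_{\dot H^{1/2}}=\int R_\ep[u]\,\partial_1u_\ep\le\frac12\|\nabla u\|_\infty\big(\|u\|_2^2-\|u_\ep\|_2^2\big).
\]
Integrate over $(\tau,T)$, let $\ep\to0$, and then let $\tau\to0$.
\end{proof}

\section{Harmonic extension and the entropy inequality}\label{extension}
In this section $b$ is a scalar function with $\|b(t)\|_{W^{k,\infty}}\in L^2(0,T)$ for every $k$, and $\rho_0\in C_c^\infty(\R^N)$ is a probability density. We consider
\begin{equation}\label{FP}
\partial_t\rho+\partial_1(b\rho)+\Lambda\rho=0,\qquad\rho(0)=\rho_0 .
\end{equation}
This problem has a solution $\rho\ge0$ with $\rho\in L^\infty_tW^{k,1}_x$ and $\partial_t\rho\in L^2_tW^{k,1}_x$ for every $k$, and with
\begin{equation}\label{marginal}
\int_{\R^N}\rho(t)\,dx=1,\qquad\int_\R\rho(t,x_1,x')\,dx_1\le\sup_{y'}\int_\R\rho_0(x_1,y')\,dx_1 .
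\end{equation}
Indeed, let $L_t$ be the Cauchy process, with generator $-\Lambda$, and solve $X_t=x+e_1\int_0^tb(s,X_s)ds+L_t$ path by path. The maps $x\mapsto X_t$ are diffeomorphisms. Their derivatives and those of their inverses are bounded independently of the path, and they act on $x'$ by translation. The expected push-forward of $\rho_0$ solves \eqref{FP} by It\^o's formula and has the stated properties.

For $\kappa\ge1$ and $r\ge0$ define
\[
G_\kappa(r)=(\kappa+r)\log\Big(1+\frac r\kappa\Big)-r .
\]
Then $G_\kappa(0)=G_\kappa'(0)=0$, $G_\kappa''=1/(\kappa+r)$ and $0\le G_\kappa\le r^2/(2\kappa)$.

\begin{prop}[Entropy Inequality]\label{entropy}
For every $\kappa\ge1$, with double integrals taken over $(0,T)\times\R^N$,
\[
\iint G_\kappa(\rho)\le\frac12\iint\frac{\rho^2b^2}{\kappa+\rho}+\frac{C_N}{\kappa}\Big(\|\rho_0\|_2^2+T+\iint\rho|b|\Big).
\]
\end{prop}

\begin{proof}
Write $G=G_\kappa$ and $m=b\rho$. Let $\rho^*=P_z*\rho\ge0$ and $m^*=P_z*m$ be the harmonic extensions to $\R^N\times[0,\infty)$. In this proof $\nabla$ and $\triangle$ act in $(x,z)$. For almost every $t$ both extensions are smooth and bounded up to $z=0$, and their derivatives of order $j\ge0$ are $O((1+z)^{-N/2-j})$ in $L^2_x$. Since $G$ is quadratic near $0$, this justifies the integrations by parts below.

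The extension of \eqref{FP} is $\partial_t\rho^*=\partial_z\rho^*-\partial_1m^*$. Set
\[
\mathcal F(t)=\int_0^1\!\!\int G(\rho^*)\,dxdz,\qquad I(z)=\int G'(\rho^*)\,\partial_1m^*\,dx=-\int\frac{m^*\,\partial_1\rho^*}{\kappa+\rho^*}\,dx .
\]
Then
\[
\mathcal F'+\int G(\rho)\,dx=\int G(\rho^*|_{z=1})\,dx-\int_0^1I\,dz .
\]
As $\rho$ has mass one, the first term on the right is at most $C_N/\kappa$, and $|I(z)|\le C_N\kappa^{-1}z^{-N-1}\|m\|_1$. Hence
\begin{equation}\label{e1}
\mathcal F'+\int G(\rho)\,dx\le-\int_0^\infty I\,dz+\frac{C_N}{\kappa}\big(1+\|m\|_1\big).
\end{equation}

We integrate by parts in $z$ and then in $x_1$ to obtain
\begin{equation}\label{e2}
-\int_0^\infty I\,dz=\int_0^\infty zI'\,dz=\int_0^\infty\!\!\int\frac{zJ}{\kappa+\rho^*}\,dxdz,
\end{equation}
where
\[
J=\partial_z\rho^*\,\partial_1m^*-\partial_1\rho^*\,\partial_zm^* .
\]
The determinant $J$ does not change if a multiple of $\nabla\rho^*$ is subtracted from $\nabla m^*$. Thus $|J|\le|\nabla\rho^*||V|$, where $V=\nabla m^*-\frac{m^*}{\kappa+\rho^*}\nabla\rho^*$. On the other hand, since $\rho^*$ and $m^*$ are harmonic,
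\[
\triangle G(\rho^*)=\frac{|\nabla\rho^*|^2}{\kappa+\rho^*},\qquad\triangle\frac{(m^*)^2}{\kappa+\rho^*}=\frac{2|V|^2}{\kappa+\rho^*} .
\]
Consequently
\[
\frac{J}{\kappa+\rho^*}\le\triangle\Psi,\qquad\Psi=\frac12G(\rho^*)+\frac14\frac{(m^*)^2}{\kappa+\rho^*} .
\]
By Green's formula, $\int_0^\infty\!\int z\,\triangle\Psi\,dxdz=\int\Psi(x,0)\,dx$. So \eqref{e1} and \eqref{e2} give
\[
\mathcal F'+\frac12\int G(\rho)\,dx\le\frac14\int\frac{m^2}{\kappa+\rho}\,dx+\frac{C_N}{\kappa}\big(1+\|m\|_1\big).
\]
It remains to integrate in time, using $\mathcal F\ge0$ and $\mathcal F(0)\le\|\rho_0\|_2^2/(2\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Let $u$ and $\tilde u$ be weak solutions of \eqref{B} with the same initial datum. Given $\tau\in(0,T)$ and a probability density $\rho_0\in C_c^\infty$, let $\rho^\ep$ solve
\begin{equation}\label{adjoint}
-\partial_t\rho^\ep-\partial_1(b^\ep\rho^\ep)+\Lambda\rho^\ep=0,\qquad\rho^\ep(\tau)=\rho_0,\qquad b^\ep=\frac{u_\ep+\tilde u_\ep}{2}.
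\end{equation}
After reversing time this is \eqref{FP} with drift $-b^\ep$, so the results of Section \ref{extension} apply. In this section $\iint$ denotes integration over $(0,\tau)\times\R^N$. The theorem rests on three lemmas.

\begin{lem}[Duality]\label{duality}
Suppose that for all $\tau$ and $\rho_0$
\begin{equation}\label{criterion}
\liminf_{\ep\to0}\iint\rho^\ep\big(R_\ep[u]+R_\ep[\tilde u]\big)=0 .
\end{equation}
Then $u=\tilde u$.
\end{lem}

\begin{lem}\label{easy}
Suppose that $u$ satisfies {\rm(H1)}, or that $u\in L^2(0,T;L^\infty)$ and $u(t)$ is Lipschitz for almost every $t$. Then $\iint\rho^\ep R_\ep[u]\to0$, whatever $\tilde u$ is.
\end{lem}

\begin{lem}[Non-concentration]\label{hard}
If $u$ satisfies {\rm(H2)} and $\tilde u\in L^2(0,T;L^\infty)$, then \eqref{criterion} holds.
\end{lem}

\begin{rem}
Only Lemma \ref{hard} uses Proposition \ref{entropy}. If the factor $\frac12$ in that proposition could be lowered, the proof of the lemma would cover $c=\frac18$. This would contradict Theorem \ref{sharp}(a), so the factor is optimal.
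\end{rem}

We first deduce the theorem and the corollary, and then prove the lemmas. Recall that for almost every $t_0$, a weak solution $u$ is also a weak solution on $(t_0,T)$ with datum $u(t_0)$. Let $U^{t_0}$ be the solution of Proposition \ref{smooth} which starts from $u(t_0)$ at time $t_0$.

\step{Case 1: $u$ satisfies (H1).} For almost every $t_0$ we have $u(t_0)\in L^2$, so $U^{t_0}$ satisfies (H1) by Lemma \ref{energy}. Lemmas \ref{duality} and \ref{easy} give $u=U^{t_0}$ on $(t_0,T)$. Hence $u$ is smooth.

\step{Case 2: $u=\phi+\psi$ satisfies (H2).} Let $E(t_0)=\int(e^{c\phi(t_0)^2}-1)dx$ and $q=4(N+1)$. For $\ell>0$,
\[
\big\|\big(|u(t_0)|-\|\psi(t_0)\|_\infty-\ell\big)_+\big\|_1\le\ell^{1-q}\|\phi(t_0)\|_q^q\le C\ell^{1-q}E(t_0).
\]
Inserting this in \eqref{smoothing} and optimizing in $\ell$, we find
\begin{equation}\label{Ubound}
\|U^{t_0}(t)\|_\infty\le\|\psi(t_0)\|_\infty+C\big(E(t_0)(t-t_0)^{-N}\big)^{1/q}.
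\end{equation}
Thus $U^{t_0}\in L^2(t_0,T;L^\infty)$ for almost every $t_0$, and Lemmas \ref{duality} and \ref{hard} give $u=U^{t_0}$ on $(t_0,T)$. Hence $u$ is smooth, with bounded gradient away from $t=0$. Averaging \eqref{Ubound} over $t_0\in(0,t/2)$ and using $E\in L^1(0,T)$, we also get
\[
\|u(t)\|_\infty\le\frac2t\int_0^t\|\psi(s)\|_\infty\,ds+Ct^{-1/4}.
\]
By Hardy's inequality $u\in L^2(0,T;L^\infty)$.

\medskip
In both cases $u$ satisfies a hypothesis of Lemma \ref{easy}. If $\tilde u$ also satisfies (H1) or (H2), the same is true of $\tilde u$. Then \eqref{criterion} holds, and $u=\tilde u$. This proves Theorem \ref{main}.

In Corollary \ref{cor}, existence comes from Section \ref{existence} and uniqueness from Theorem \ref{main}, since bounded solutions satisfy (H2) with $\phi=0$. The solution in the energy class is bounded on $(\tau,T)$, so it satisfies (H2) there. Conversely, if $u\in L^\infty(0,T;L^2)$ satisfies (H2) on every $(\tau,T)$, then Case 2 and Lemma \ref{energy} show that $u$ satisfies (H1).

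\subsection{Proof of Lemma \ref{duality}}
Define
\[
w(t)=-\frac12\int_0^tP_{t-s}*(u^2-\tilde u^2)(s)\,ds\in L^1+L^\infty .
\]
Testing \eqref{B} with translates of $\eta_\ep$ shows that $(u-\tilde u)_\ep$ vanishes at $t=0$ and solves
\[
(\partial_t+\Lambda)(u-\tilde u)_\ep=-\tfrac12\partial_1(u^2-\tilde u^2)_\ep .
\]
The right side and its spatial derivatives are in $L^1_tL^\infty_x$, so Duhamel's formula gives $(u-\tilde u)_\ep=\partial_1w_\ep$. Therefore $\frac12((u_\ep)^2-(\tilde u_\ep)^2)=b^\ep\partial_1w_\ep$, and
\[
\partial_tw_\ep+b^\ep\partial_1w_\ep+\Lambda w_\ep=R_\ep[\tilde u]-R_\ep[u],\qquad w_\ep(0)=0 .
\]
The function $w_\ep$ and its spatial derivatives are bounded. Multiplying by $\rho^\ep$ and using \eqref{adjoint}, we obtain
\[
\int w_\ep(\tau)\rho_0\,dx=\iint\rho^\ep\big(R_\ep[\tilde u]-R_\ep[u]\big).
\]
Since $R_\ep\ge0$, \eqref{criterion} implies $\int w(\tau)\rho_0=0$ for all $\tau$ and $\rho_0$. So $w=0$, and $u-\tilde u=\partial_1w=0$. \qed

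\subsection{Proof of Lemma \ref{easy}}
Assume (H1). By \eqref{R},
\[
\sup_{x_1}R_\ep[u](x_1,x')\le\frac{C}{\ep^{2N}}\int_{\{y\in\R^N:\,|y'-x'|\le\ep\}}\int_{|h|\le2\ep}|u(y+h)-u(y)|^2dhdy .
\]
We integrate in $x'$ and use the second part of \eqref{marginal} to get
\[
\iint\rho^\ep R_\ep[u]\le C(\rho_0)\int_0^T\!\!\int_{|h|\le2\ep}\frac{\|u(t,\cdot+h)-u(t)\|_2^2}{|h|^{N+1}}\,dhdt .
\]
This tends to zero, because the integral over all $h\in\R^N$ is a multiple of $\|u\|^2_{L^2\dot H^{1/2}}$.

Under the second hypothesis,
\[
\int\rho^\ep R_\ep[u]\,dx\le\|R_\ep[u(t)]\|_\infty\le\min\big\{\|u(t)\|_\infty^2,\ \ep^2\|\nabla u(t)\|_\infty^2\big\},
\]
and dominated convergence applies. \qed

\subsection{Proof of Lemma \ref{hard}}
We drop the index $\ep$ from $\rho^\ep$ and $b^\ep$. The constants $C$ do not depend on $\ep$ or $\kappa$. Put
\[
\beta(t)=\|\psi(t)\|_\infty+\|\tilde u(t)\|_\infty\in L^2(0,T),\qquad y=c(\phi^2)_\ep,\qquad R=R_\ep[u]+R_\ep[\tilde u].
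\]
Jensen's inequality and (H2) give
\begin{equation}\label{jensen}
\iint y\le\iint(e^y-1)\le C .
\end{equation}
We have $|b|\le\frac12(|\phi_\ep|+\beta)$ and $c(\phi_\ep)^2\le y$. Since $8c>1$, there is a constant $\gamma<1$ such that
\begin{equation}\label{gamma}
\tfrac12b^2\le\gamma y+C\beta^2 .
\end{equation}
Also $R\le C(y+\beta^2)$. For $\kappa\ge1$ we split off the large values of $\rho$ by setting
\[
a=\frac{\rho^2}{\kappa+\rho},\qquad\text{so that}\qquad0\le\rho-a\le\min(\kappa,\rho).
\]
We consider the quantities
\[
X_\kappa=\iint ay,\qquad M_\kappa=\iint a,\qquad\mathcal G_\kappa=\iint G_\kappa(\rho),\qquad D=\iint\rho|b| ,
\]
all of which are finite for each $\ep$.

\step{Step One: Absorbing the drift.} For $K\ge1$ we have $y\le\log K+(e^y-1)/K$. We use this with $K=\kappa(\kappa+\rho)$ and multiply by $a$. Moreover $a\log(1+\rho/\kappa)\le G_\kappa(\rho)+a$, because with $s=\rho/\kappa$ this is equivalent to $(1+2s)\log(1+s)\ge s$. Hence
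\[
ay\le G_\kappa(\rho)+(1+2\log\kappa)\,a+\frac{e^y-1}{\kappa},
\]
and by \eqref{jensen}
\[
X_\kappa\le\mathcal G_\kappa+(1+2\log\kappa)M_\kappa+\frac C\kappa .
\]
On the other hand, Proposition \ref{entropy} and \eqref{gamma} give
\[
\mathcal G_\kappa\le\gamma X_\kappa+C\iint a\beta^2+\frac{C(1+D)}{\kappa}.
\]
Since $\int a\,dx\le1$, we also have
\[
\iint a\beta^2\le M_\kappa\log\kappa+\delta(\kappa),\qquad\delta(\kappa)=\int_{\{\beta^2>\log\kappa\}}\beta^2dt .
\]
Note that $\delta(\kappa)\to0$ as $\kappa\to\infty$. As $\gamma<1$, the last three inequalities combine to give
\begin{equation}\label{absorbed}
X_\kappa+\mathcal G_\kappa+\iint aR\le C\Big((1+\log\kappa)M_\kappa+\delta(\kappa)+\frac{1+D}{\kappa}\Big).
\end{equation}

\step{Step Two: Uniform bounds.} Take $\kappa=1$. Since $M_1\le T$, \eqref{absorbed} yields $X_1+\mathcal G_1\le C(1+D)$. By the Cauchy--Schwarz inequality, \eqref{gamma}, the bound $\rho\le a+1$ and \eqref{jensen},
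\[
D^2\le T\iint\rho b^2\le C(1+X_1)\le C(1+D).
\]
Therefore
\begin{equation}\label{LlogL}
D\le C,\qquad\iint\rho\log(1+\rho)\le\mathcal G_1+T\le C .
\end{equation}
Next let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $|x|\le\frac12$ and $\zeta=1$ for $|x|\ge1$. The gradient of $\zeta(x/r)$ and its image under $\Lambda$ are bounded by $C/r$. Testing \eqref{adjoint} with this function shows that, for large $r$,
\begin{equation}\label{tight}
\sup_t\int_{|x|>r}\rho\,dx\le\frac{C(1+D)}{r}\le\frac Cr .
\end{equation}

\step{Step Three: The bounded part of $\rho$.} Fix $\kappa$. Since $u$ and $\tilde u$ are square integrable on $(0,\tau)\times\{|x|\le r+1\}$, we have $R\to0$ in $L^1((0,\tau)\times\{|x|\le r\})$. Outside this set, \eqref{tight} gives
\[
\iint_{|x|>r}\min(\kappa,\rho)R\le C\kappa\iint_{|x|>r-1}\phi^2+\frac Cr\int_0^T\beta^2dt .
\]
The right side is independent of $\ep$ and tends to zero as $r\to\infty$. Hence
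\begin{equation}\label{low}
\lim_{\ep\to0}\iint(\rho-a)R=0 .
\end{equation}

\step{Step Four: Choice of $\kappa$.} Fix a sequence $\ep\to0$, and let $\underline M_\kappa$ be the lower limit of $M_\kappa$ along it. Since
\[
\int_1^\infty\frac{\rho^2}{\kappa+\rho}\,\frac{d\kappa}{\kappa}=\rho\log(1+\rho),
\]
Fatou's lemma and \eqref{LlogL} show that $\int_1^\infty\underline M_\kappa\,d\kappa/\kappa<\infty$. The integral of $1/(\kappa\log\kappa)$ diverges at infinity. So there are $\kappa_n\to\infty$ with $(1+\log\kappa_n)\underline M_{\kappa_n}\to0$. By \eqref{absorbed}, \eqref{LlogL} and \eqref{low},
\[
\liminf_{\ep\to0}\iint\rho R\le C\Big((1+\log\kappa_n)\underline M_{\kappa_n}+\delta(\kappa_n)+\frac1{\kappa_n}\Big).
\]
Letting $n\to\infty$ proves \eqref{criterion}. \qed

\section{Sharpness: Proof of Theorem \ref{sharp}}\label{examples}
In this section $\iint$ and the norm $\|\cdot\|_2$ refer to $(0,1)\times\R^N$, and $\omega(x)=(1+|x|)^{-N-1}$. For a smooth decaying function $v$ set
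\[
u[v]=\partial_1v,\qquad Z[v]=-\partial_tv-\Lambda v-\tfrac12(\partial_1v)^2 .
\]
Then $u=u[v]$ and $Z=Z[v]$ satisfy
\begin{equation}\label{relaxed}
\partial_tu+\partial_1\big(\tfrac12u^2+Z\big)+\Lambda u=0 .
\end{equation}
We start from $v_1=-\delta_0tP_{1+t}$, for which
\[
Z[v_1]=\delta_0P_{1+t}-\tfrac12\delta_0^2t^2(\partial_1P_{1+t})^2 .
\]
We fix $\delta_0>0$ so small that this is comparable to $\omega$ on $[0,1]\times\R^N$. Let $\mathcal S$ be the set of all $v\in v_1+C_c^\infty((0,1)\times\R^N)$ for which $Z[v]$ is bounded below by a positive multiple of $\omega$. For every $v\in\mathcal S$ we have $v(0)=0$ and $Z[v]=O(\omega)$.

It suffices to construct $v_n\in\mathcal S$ such that
\begin{equation}\label{goal}
\begin{gathered}
\|v_{n+1}-v_n\|_\infty\le2^{-n-1}\|v_1\|_\infty,\qquad u[v_n]\to u\ \text{ in }L^2,\\
Z[v_n]\to0\ \text{ in }L^1_{loc}([0,1]\times\R^N)\text{ along a subsequence},
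\end{gathered}
\end{equation}
and such that $u$ has the required integrability. Indeed, by \eqref{relaxed} $u$ is then a weak solution with zero datum. Also $u=\partial_1v$, where the uniform limit $v$ of the $v_n$ is not identically zero and vanishes at spatial infinity. So $u\not\equiv0$.

\begin{lem}\label{wave}
Let $v\in\mathcal S$, $u=u[v]$ and $Z=Z[v]$. Let $0\le A\in C_c^\infty((0,1)\times\R^N)$, and let $\sigma$ be locally constant near the support of $A$. Put $s=\lambda(x_1-\sigma t)$ and $v^\lambda=v+\lambda^{-1}A\sin s$. Then, as $\lambda\to\infty$,
\begin{align*}
u[v^\lambda]&=u+A\cos s+O(\omega/\lambda),\\
Z[v^\lambda]&=Z-A\sin s-(u-\sigma)A\cos s-\tfrac12A^2\cos^2s+O(\omega/\lambda).
\end{align*}
In particular, $v^\lambda\in\mathcal S$ for large $\lambda$, provided that
\begin{equation}\label{room}
A(1+|u-\sigma|)+\tfrac12A^2\le\tfrac12Z .
\end{equation}
\end{lem}

\begin{proof}
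All terms are computed directly except the nonlocal one. By splitting $A$ into finitely many pieces, we may suppose $\sigma$ is constant. Then we need
\[
\Lambda(Ae^{i\lambda x_1})=\lambda Ae^{i\lambda x_1}+O(\omega)
\]
uniformly in $\lambda>0$ and $t$. The error is bounded by $C\int|\xi||\hat A|\,d\xi$, because $||\xi+\lambda e_1|-\lambda|\le|\xi|$. For large $|x|$ it is $O(|x|^{-N-1})$, by the integral formula for $\Lambda$.
\end{proof}

\subsection{Proof of (a)}
Define
\[
Y[v]=Z[v]+\tfrac14u[v]^2,\qquad H(v)=\sup_t\int\big(e^{Y[v]/2}-1\big)dx .
\]
We shall use waves which travel at speed $u/2$, since these conserve $H$ up to fourth order in their amplitude.

\step{Step One: Adding one wave.} Let $v\in\mathcal S$, $Y=Y[v]$ and $0<a\le1$. Put
\[
\bar A=\min\Big\{a,\frac{Z}{6(1+|u|)}\Big\}.
\]
Take a grid of space-time cubes so fine that $u$ oscillates by at most $a^3$ on each cube. On each cube let $\sigma$ be the value of $u/2$ at its center. Choose $A\in C_c^\infty$, supported in the union of the open cubes, with $0\le A\le\bar A$ and $\iint A^2\ge\frac12\iint\bar A^2$. Then \eqref{room} holds. Since $|u/2-\sigma|\le a^3$, Lemma \ref{wave} gives
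\[
Y[v^\lambda]\le Y-A\sin s-\tfrac14A^2\cos^2s+a^3A+O(\omega/\lambda).
\]
The function
\[
k(A)=\frac1{2\pi}\int_0^{2\pi}\exp\Big(-\frac A2\sin s-\frac{A^2}8\cos^2s\Big)ds
\]
is even. Its coefficient of $A^2$ is the mean of $\frac18(\sin^2s-\cos^2s)$, which is zero. Thus $k(A)\le1+CA^4$ for $0\le A\le1$, and $e^{a^3A/2}k(A)\le1+Ca^3A$ for $0\le A\le a$. Moreover $A\le\min(1,Y)$, so $Ae^{Y/2}\le C(e^{Y/2}-1)$. Averaging the fast oscillation in $x_1$ costs $O(1/\lambda)$, uniformly in $t$. We conclude that for large $\lambda$, with an absolute constant $C$,
\begin{equation}\label{H}
H(v^\lambda)\le(1+Ca^3)H(v).
\end{equation}
Furthermore $u[v^\lambda]-u$ tends weakly to zero in $L^2$, while
\[
\|u[v^\lambda]-u\|_2^2\to\frac12\iint A^2\ge\frac14\iint\bar A^2 .
\]

\step{Step Two: Iteration.} We obtain $v_{n+1}$ from $v_n$ by Step One with $a=n^{-1/2}$. Write $u_n=u[v_n]$, $Z_n=Z[v_n]$, $d_1=u_1$ and $d_{n+1}=u_{n+1}-u_n$. We take $\lambda$ so large that \eqref{H} and the first condition in \eqref{goal} hold, that $|\iint d_{n+1}d_j|\le4^{-n}$ for $j\le n$, and that
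\begin{equation}\label{gain}
\|d_{n+1}\|_2^2\ge\frac1{5n}\iint\min\Big\{1,\frac{Z_n}{6(1+|u_n|)}\Big\}^2 .
\end{equation}
Since $\sum n^{-3/2}<\infty$, the sequence $H(v_n)$ is bounded. As $Z_n\ge0$, it follows that $u_n$ and $Z_n$ are bounded in $L^2$. By the almost orthogonality of the $d_j$,
\[
\Big|\,\Big\|\sum_{j=i}^nd_j\Big\|_2^2-\sum_{j=i}^n\|d_j\|_2^2\,\Big|\le2\sum_{j\ge i}j4^{-j}.
\]
Hence $\sum\|d_j\|_2^2<\infty$, and $u_n$ converges in $L^2$ to some $u$.

Since $\sum1/n=\infty$, the integral in \eqref{gain} tends to zero along a subsequence. Along a further subsequence $u_n\to u$ and $Z_n\to0$ almost everywhere. By the $L^2$ bound, $Z_n\to0$ in $L^1_{loc}$. This proves \eqref{goal}. Finally $u_n^2/8\le Y[v_n]/2$, so Fatou's lemma gives $\int(e^{u^2/8}-1)dx\le\sup_nH(v_n)$ for almost every $t$. \qed

\subsection{Proof of (b)}
We claim that for $v\in\mathcal S$, $1\le p<2$ and $\ep>0$ there is $v'\in\mathcal S$ with
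\begin{gather*}
\|v'-v\|_\infty+\|u[v']-u[v]\|_{L^pL^\infty}\le\ep,\\
\|u[v']-u[v]\|_2^2\le\iint Z[v],\qquad\iint Z[v']\le\frac{99}{100}\iint Z[v].
\end{gather*}
Iterating the claim with $p_n\uparrow2$ and $\ep_n=2^{-n-1}\|v_1\|_\infty$ gives \eqref{goal}, with $u\in L^pL^\infty$ for every $p<2$.

To prove the claim, write $u=u[v]$ and $Z=Z[v]$. Choose $\chi\in C_c^\infty((0,1)\times\R^N)$ with $0\le\chi\le Z/2$ and $\iint\chi\ge\frac13\iint Z$. For small $\delta>0$, let $g$ be smooth and $1$-periodic with mean one, $0\le g\le2/\delta$ and $|\{g>0\}\cap[0,1]|\le\delta$. Let $h$ be a periodic primitive of $1-g$. For a large integer $\mu$ put
\[
\bar v=v+\mu^{-1}\chi\,h(\mu t),\qquad F=\chi\,g(\mu t).
\]
Then
\[
u[\bar v]=u+O(\omega/\mu),\qquad Z[\bar v]=Z-\chi+F+O(\omega/\mu).
\]
So for large $\mu$ we have $\bar v\in\mathcal S$, $Z[\bar v]\ge F$ and $1+|u[\bar v]|\le M:=2+\|u\|_\infty$. As $\mu\to\infty$, $\iint F\to\iint\chi$ and $\iint Z[\bar v]\to\iint Z$.

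Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Set
\[
A=\tfrac12\sqrt F\,\zeta\Big(\frac{\sqrt F}{4M}\Big).
\]
This function is smooth and $AM+\frac12A^2\le F/4$, so \eqref{room} holds for $\bar v$ with $\sigma=0$. Also
\[
\tfrac14F-16M^2\mathbf 1_{\{F>0\}}\le A^2\le\tfrac14F,\qquad|\{F>0\}|\le C_\chi\delta,
\]
and $\|A\|_{L^pL^\infty}\le C_\chi\delta^{\frac1p-\frac12}$. Taking first $\delta$ small and then $\mu$ large, we arrange that
\[
\frac1{16}\iint Z\le\iint A^2\le\frac14\iint Z,\qquad\|A\|_{L^pL^\infty}\le\frac\ep2 .
\]
By Lemma \ref{wave}, as $\lambda\to\infty$,
\[
\iint Z[\bar v^\lambda]\to\iint Z[\bar v]-\frac14\iint A^2,\qquad\|u[\bar v^\lambda]-u[\bar v]\|_2^2\to\frac12\iint A^2 .
\]
Thus $v'=\bar v^\lambda$ has the claimed properties when $\mu$, and then $\lambda$, are large enough. \qed

\subsection{Proof of (c)}
Let $u(x)=\frac2\pi\xi$, where $\sinh\xi=1/x$. The function $W(w)=(\operatorname{arcosh}w)^2$ is holomorphic in $\mathbb C\setminus(-\infty,-1]$, and $W(i\sinh\xi)=(\xi+i\pi/2)^2$ for real $\xi$. Therefore
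\[
F(z)=-\frac{2i}{\pi^2}\Big(W\Big(\frac iz\Big)+\frac{\pi^2}{4}\Big)
\]
is holomorphic in the upper half plane, with boundary values $u-\frac i2u^2$. It is $O(1/|z|)$ at infinity and $O(\log^2|z|)$ at the origin, so it belongs to the Hardy space $H^2$. It follows that the Hilbert transform of $u$ is $\mathcal Hu=-\frac12u^2$. Since $\Lambda=\partial_x\mathcal H$, we obtain $\partial_x(u^2/2)+\Lambda u=0$ in the sense of distributions.

Finally, $u\in L^2$, $|u'(x)|\le1/|x|$ for $x\ne0$, and $|u|\le C\log(1/|x|)$ near the origin. So $\|u(\cdot+h)-u\|_{L^2(\R)}^2\le C|h|\log^2|h|$ for small $h$, and $u\in H^s(\R)$ for every $s<\frac12$. \qed

\end{document}
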